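# Integration of shifted Poisson structures by duals of higher vector bundles

Claude

*Autonomous unpublished manuscript*

## Abstract

We extend the integration theorems of Drinfeld and of Mackenzie and Xu to higher Lie groupoids and to all non-negative shifts. The multivector fields on a Lie $n$-groupoid form a strict differential graded Lie algebra, whose Maurer–Cartan elements give a Morita invariant notion of $m$-shifted Poisson structure. For $m\ge n-1$, differentiation identifies the space of these structures with the corresponding space for the Lie $n$-algebroid, provided that the source fibers are connected and have no real cohomology in degrees $1$ to $2n-m$. For acyclic source fibers this holds for every $m\ge0$. In particular, every weak Lie 2-bialgebra, and more generally every non-negatively shifted Poisson structure on a finite-dimensional Lie $n$-algebra, integrates to a finite-dimensional Lie $\infty$-group. The main tool is Ronchi's duality for higher vector bundles, which turns sections into cocycles.

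**Keywords**: shifted Poisson structures, Lie $n$-groupoids, homotopy Lie bialgebras, higher vector bundles, duality, van Est map

## Preface

Let $H$ be a Lie group with Lie algebra $\mathfrak h$. A Poisson structure on $H$ is *multiplicative* if the product $H\times H\to H$ is a Poisson map. Right translation turns it into a function $H\to\Lambda^2\mathfrak h$, and multiplicativity says that this function is a 1-cocycle. Its derivative makes $\mathfrak h$ a Lie bialgebra. By Drinfeld's theorem [Dri83], every Lie bialgebra structure on $\mathfrak h$ arises exactly once in this way when $H$ is connected and simply connected.

A Lie groupoid has no adjoint representation in which such a cocycle could take values. Mackenzie and Xu [MX00] integrated Lie bialgebroids by working on the cotangent groupoid instead. Their theorem was extended to quasi-Poisson groupoids in [ILX12], and an analogue for strict Lie 2-groups was proved in [CSX13a].

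The infinitesimal objects have a common generalization. A Lie $n$-algebroid $A$ is a differential graded manifold, with homological vector field $Q$. An *$m$-shifted Poisson structure* on it is a function $\pi=\pi_2+\pi_3+\cdots$ of degree $m+2$ on $T^*[m+1]A$, with $\pi_k$ of fiber degree $k$, such that
$$\{Q+\pi,Q+\pi\}=0 .$$
These structures form a space $\mathrm{Pois}(A,m)$ [CPTVV17, Pri17]. For $n=m=1$ they are quasi-Lie bialgebroids. Over a point they include the $L_\infty$-quasi-bialgebras of [Kra07], for $m=1$, and the weak Lie 2-bialgebras of [BSZ13, CSX13b], for $n=m=2$.

The integration problem asks for their global counterparts. Cabrera and del Hoyo solve its symplectic version for sufficiently connected higher groupoids [CdH26, Cor. 4.3.8], and list the Poisson version among their open directions. Differential forms pull back along face maps, so they are cochains from the start. Multivector fields do not pull back, and their equation is nonlinear.

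We approach this through Ronchi's thesis [Ron25]. There, the $r$-dual $V^{r*}$ of a higher vector bundle $V$ is defined as the object classifying pairings with values in the Eilenberg–MacLane object $B^r\mathbb R$. A section of a dual is therefore the same as a normalized linear cocycle. We extend this description to arbitrary bundles.

**Theorem 1.** *Let $V$ be a higher vector bundle whose horn fillers over a given simplex are unique above level $r$. Then $V$ is a direct summand of $(V^{r*})^{r*}$. The $j$-th homotopy group of its space of sections is the cohomology of the linear cochains on $V^{r*}$ in degree $r-j$.*

We apply this to the levelwise symmetric and exterior powers of $TG$. Their sections are families of ordinary multivector fields, so they carry the Schouten bracket. The shuffle map then gives a strict dg Lie algebra, and we define $\mathrm{Pois}(G,m)$ as its Maurer–Cartan space. Here $G$ may be any Lie $\infty$-groupoid of *amplitude* at most $n$, meaning that its horn projections above level $n$ are local diffeomorphisms. This includes all Lie $n$-groupoids.

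**Theorem 2.** *The space $\mathrm{Pois}(G,m)$ is invariant, up to weak equivalence, under hypercovers between Lie $\infty$-groupoids of finite amplitude.*

Our main result is the following.

**Theorem 3.** *Let $G$ have amplitude at most $n$, with Lie $n$-algebroid $A$, and let $m\ge0$. There is a canonical map in the homotopy category*
$$\mathrm{Lie}:\mathrm{Pois}(G,m)\longrightarrow \mathrm{Pois}(A,m).$$
*It is a weak equivalence in each of the following cases:*

*(a) $m\ge n-1$, and the source fibers of $G$ are connected with no real cohomology in degrees $1,\dots,2n-m$;*

*(b) the source fibers of $G$ have the real cohomology of a point.*

Thus every infinitesimal structure integrates, uniquely up to a contractible choice. For $m=n$ the bound in (a) is optimal (Example 4.8). Over a point, no hypothesis is needed.

**Corollary 4.** *Every finite-dimensional Lie $n$-algebra $\mathfrak g$ is the derivative of a finite-dimensional Lie $\infty$-group $G$ such that $\mathrm{Pois}(G,m)\simeq\mathrm{Pois}(\mathfrak g,m)$ for all $m\ge 0$.*

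Shifted Poisson structures on higher stacks were defined in [CPTVV17, Pri17] by gluing infinitesimal data, and those of shift 1 on Lie groupoids in [BCLX22]. We do not construct a general comparison with these definitions, and our proofs do not use one. Example 3.3 and Remark 4.5 record cases of agreement.

Several auxiliary ideas come from earlier work. Comparing brackets through pairs of related multivector fields follows [Pri17, BCLX22]. Section 4.1 is a variant with coefficients of the van Est theorems of [Cra03, Nui18, CdH26]. Finite-dimensional integrations of Lie $n$-algebras are due to Rogers and Wolfson [RW24], after Henriques [Hen08].

### Notation and conventions

Manifolds are finite-dimensional, Hausdorff and paracompact, and vector bundles have finite rank. We take $n,r\ge1$. For a simplicial manifold $G$ we write $\mathcal O=C^\infty(G_\bullet)$ and $M=G_0$, and we identify $M$ with the totally degenerate simplices in each $G_p$.

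Tensor products of simplicial or cosimplicial objects are levelwise, and $N$ denotes normalization. For a cosimplicial vector space $C$, we write $Z^i(C)$ and $H^i(C)$ for the cocycles and cohomology of $NC$. The algebra of polynomial forms on the $q$-simplex is $\Omega_q$.

## 1 Background notions

In this chapter we collect what we need about higher groupoids, their differentiation, and Maurer–Cartan spaces.

### 1.1 Higher Lie groupoids and their source fibers

A **Lie $\infty$-groupoid** is a simplicial manifold whose horn projections are surjective submersions. A **collapsible extension** $S\subseteq T$ is a finite composite of horn fillings. We use two standard kinds:

- **(C1)** an inclusion of subcomplexes of a simplex which are cones with the same apex;
- **(C2)** the inclusion of $\partial\Delta^p\times\Delta^1\cup\Delta^p\times\{\epsilon\}$ in $\Delta^p\times\Delta^1$, which fills horns of dimension $p+1$ only.

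A map of simplicial manifolds is a **local trivial fibration** if smooth families of lifting problems against $\partial\Delta^p\subseteq\Delta^p$ can be solved locally in the parameter. Such a map induces isomorphisms on cohomology with coefficients in $\mathbb R$ and in $C^\infty$, and a weak equivalence of fat realizations [Jar15, DI04]. We call this fact *descent*. It applies to **hypercovers**, the maps whose relative boundary projections are surjective submersions.

**Definition 1.1.** Let $G$ be a Lie $\infty$-groupoid. Let $F_{p,q}\subseteq G_{p+1+q}$ consist of the simplices whose back $q$-face lies in $M$. The **source fiber** at $x\in M$ is the fiber of the front vertex map $F_{0,\bullet}\to M$. It is **$c$-acyclic** if it is connected and has no real cohomology in degrees $1,\dots,c$.

For a Lie groupoid this is the usual source fiber, seen as a constant simplicial manifold.

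**Lemma 1.2.** *Each $F_{p,q}$ is a closed submanifold, and the front face $F_{p,q}\to G_p$ is a submersion. For each vertex $i$ of $\Delta^p$, restriction gives a local trivial fibration $F_{p,\bullet}\to G_p\times_MF_{0,\bullet}$.*

*Proof.* By (C1), the map $G_{p+1+q}\to G_{p+1}\times_MG_q$ is a surjective submersion. Its base change along $M\subseteq G_q$ is $F_{p,q}\to G_{p+1}$, which gives the first claim. The lifting problems in the second claim are extension problems along
$$(\Delta^p\star\partial\Delta^q)\cup(\{i\}\star\Delta^q)\subseteq\Delta^{p+1+q},$$
where $\star$ is the join. This is an inclusion of cones with apex $i$. ∎

### 1.2 Differentiation

Let $K$ be the inverse of cosimplicial normalization. The shuffle map makes $K$ lax symmetric monoidal:
$$\mu:KU\otimes KU'\longrightarrow K(U\otimes U').$$
By the Eilenberg–Zilber theorem, $\mu$ is surjective and a homotopy equivalence after normalization. By averaging over symmetric groups, the same holds for the induced maps on symmetric and exterior powers.

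**Theorem 1.3** ([CdH26], differentiation and abstract differentiation theorems). *For a simplicial manifold $G$ there are a non-negatively graded commutative dg algebra $\mathcal A$ and a surjection of cosimplicial algebras $\mathrm{ve}:\mathcal O\to K\mathcal A$ with the following properties.*

1. *Every algebra map $\mathcal O\to K\mathcal B$ is induced by a unique dg algebra map $\mathcal A\to\mathcal B$.*
2. *$\mathcal A$ is a free graded commutative algebra over $\mathcal A^0=C^\infty(M)$. Its indecomposables are*
$$\mathcal A^+/(\mathcal A^+)^2=\bigoplus_{p\ge1}\Gamma\big(N_p(TG|_M)^*\big),$$
*and the class of a normalized cochain is its derivative along $M$.*

The **higher Lie algebroid** $A$ of $G$ is the dg manifold with function algebra $\mathcal A$.

### 1.3 Cocycle spaces and Maurer–Cartan spaces

**Lemma 1.4.** *Let $C_\bullet$ be a simplicial cochain complex. Assume that each $C^i_\bullet$ has zero homotopy groups and that each $H^i(C_\bullet)$ is constant. Then naturally*
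$$\pi_jZ^i(C_\bullet)\cong H^{i-j}(C_0).$$
*A surjection between two such objects induces a Kan fibration on $Z^i$.*

*Proof.* Write $D^i$ for the coboundaries. The sequence $0\to Z^{i-1}\to C^{i-1}\to D^i\to0$ gives $\pi_0D^i=0$ and $\pi_jD^i=\pi_{j-1}Z^{i-1}$. Since $Z^i/D^i$ is constant, $\pi_0Z^i=H^i$ and $\pi_jZ^i=\pi_jD^i$ for $j\ge1$. This proves the formula.

A surjection is onto on $D^i$, hence on $N_jZ^i=N_jD^i$ for $j\ge1$. This is the criterion for a map of simplicial vector spaces to be a fibration. ∎

The lemma applies to $\mathcal P\otimes\Omega_\bullet$ for any complex $\mathcal P$. By Stokes' theorem, the isomorphism is then integration over $\Delta^j$, up to sign.

Let $L=\prod_{k\ge2}L_k$ be a dg Lie algebra with $dL_k\subseteq L_k$ and $[L_k,L_l]\subseteq L_{k+l-1}$. We call $k$ the **weight**. The **Maurer–Cartan space** $\mathrm{MC}(L)$ is the limit over $k$ of the simplicial sets of Maurer–Cartan elements of $(L/L_{>k})\otimes\Omega_\bullet$ [Hin97].

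**Lemma 1.5.** *A weight-preserving morphism which is bijective on $H^d$ for $d\le1$ and injective on $H^2$ induces a weak equivalence on $\mathrm{MC}$.*

*Proof.* The ideal $L_k$ is central in $L/L_{>k}$. Hence $\mathrm{MC}(L/L_{>k})\to\mathrm{MC}(L/L_{\ge k})$ is a fibration, and it is the homotopy fiber of a natural obstruction map to $Z^2(L_k\otimes\Omega_\bullet)$; see [Pri17, §1]. By Lemma 1.4, the morphism induces on these last spaces an equivalence onto a union of components. Now use induction on $k$ and pass to the limit. ∎

## 2 Sections of higher vector bundles

In this chapter $G$ is any simplicial manifold. We first split certain extensions of bundles. We then realize every bundle of finite amplitude as a summand of a dual, and deduce Theorem 1.

### 2.1 Tensor products and splittings

For a simplicial vector bundle $V\to G$ and a map $g:S\to G$, let $V(S,g)$ be the vector space of lifts of $g$. Let $V^x$ be the simplicial vector space over $x\in M$. Let $\mathcal LV$ be the cosimplicial $\mathcal O$-module of fiberwise linear functions on $V$.

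**Definition 2.1.** $V$ is a **higher vector bundle** [dHT21] if $V(\Delta^p,g)\to V(\Lambda^p_i,g)$ is onto for all $g\in G_p$, all $p\ge1$ and all $i$. It has **amplitude** at most $r$ if these maps are bijective for $p>r$. It is **acyclic** if all maps $V(\Delta^p,g)\to V(\partial\Delta^p,g)$ are onto.

Acyclic bundles are higher vector bundles. Conversely, a higher vector bundle is acyclic if all $V^x$ are contractible, because a Kan fibration with contractible fibers is trivial. If $G$ is a Lie $\infty$-groupoid of amplitude at most $n$, then $TG$ is a higher vector bundle of amplitude at most $n$.

**Lemma 2.2.** *Direct summands and tensor products of higher vector bundles are higher vector bundles, and amplitude is subadditive under tensor products. Given a collapsible extension $S\subseteq T$ of finite simplicial sets and a smooth family of maps $T\to G$, the lifts vanishing on $S$ form a vector bundle.*

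*Proof.* The claim about summands is clear. Fix $g\in G_p$ and a vertex $i$. For $i\in I\subseteq[p]$, let $V_I$ be the fiber over the face $I$ of $g$. The horn condition says that
$$V_I\longrightarrow\lim_{i\in J\subsetneq I}V_J$$
is onto. Let $C_I$ be its kernel, and choose retractions $V_I\to C_I$. By induction they give isomorphisms $V_I\cong\bigoplus_{i\in J\subseteq I}C_J$ under which the face maps are projections.

Conversely, every diagram of this form satisfies the horn condition. In a tensor product, $C_J\otimes C'_{J'}$ is a summand of this form with index $J\cup J'$. This proves the claims about tensor products.

The decomposition also shows that $\dim C_I$ is locally constant in $g$. The space of lifts vanishing on $S$ is an iterated extension of such kernels. It is therefore the kernel of a bundle map of locally constant rank. ∎

**Lemma 2.3.** *An exact sequence $0\to U\to V\xrightarrow{f}C\to0$ of simplicial vector bundles over $G$ splits in each of the following cases:*

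1. *$U$ is acyclic;*
2. *$U$ and $V$ are higher vector bundles, and each $U^x\to V^x$ is a weak equivalence.*

*Moreover, an acyclic bundle admits a fiberwise linear homotopy over $G$ from zero to the identity.*

*Proof.* (1) Suppose a splitting $\sigma$ is given below level $p$. We extend it in three steps.

First embed $V_p$ as a summand of a trivial bundle. The components of the maps $s_i\sigma$ are linear functions on $C_{p-1}$ which satisfy the matching relations for codegeneracies. A cosimplicial vector space surjects onto its matching spaces [BK72, X.4.9]. Applying this to $\mathcal LC$ and projecting to $V_p$, we get a bundle map $\sigma':C_p\to V_p$ with $\sigma's_i=s_i\sigma$.

Next replace $\sigma'$ by $\sigma'+\lambda(1-f\sigma')$, where $\lambda$ is any splitting at level $p$. Then $f\sigma'=1$, and the values on degenerate elements are unchanged.

Finally, the errors $e_i=d_i\sigma'-\sigma d_i$ define a map $e:C_p\to U(\partial\Delta^p,\cdot)$ which vanishes on degenerate elements. Its target is both the kernel of a bundle map and the image of $U_p$, so it has locally constant rank. Choose a right inverse $\tau$ of $U_p\to U(\partial\Delta^p,\cdot)$. Then $\sigma'-\tau e$ extends the splitting.

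(2) The map $f$ lifts horn fillings: lift the filler arbitrarily, and correct it by a filler in $U$. Hence $C$ is a higher vector bundle, and it is acyclic.

Let $PV$ have as fiber over $g\in G_p$ the lifts of $\Delta^p\times\Delta^1\to\Delta^p\to G$ which vanish at the end $0$. It is a simplicial vector bundle by Lemma 2.2. Evaluation at $1$, followed by $f$, gives a map $PV\to C$.

This map lifts boundary fillings. Indeed, a lifting problem prescribes a lift to $C$ on the boundary of the prism. We extend it over the prism by acyclicity, and lift the extension to $V$ by (C2). So $PV\to C$ is onto with acyclic kernel, and it splits by (1). Hence $f$ splits.

When $U=0$, a section of $PV\to V$ is the homotopy in the last claim. ∎

This homotopy passes to positive symmetric and exterior powers and to tensor products. In particular, if $V$ is acyclic, then
$$H(\mathcal LV\otimes_{\mathcal O}B)=0\quad\text{for every cosimplicial }\mathcal O\text{-module }B.\tag{2.1}$$

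### 2.2 The double dual

For $g:S\to G$, Ronchi's **simplicial fiber** is the simplicial vector space
$$\Big(\int_SV\Big)_l=\bigoplus_{u\in S_l}V_l|_{g(u)} .$$

**Definition 2.4** ([Ron25, §3.2]). The fiber of the **$r$-dual** $V^{r*}$ over $g\in G_p$ is the space of normalized linear $r$-cocycles on $\int_{\Delta^p}V$. Simplicial operators act by pullback.

That these fibers form a higher vector bundle is shown in [Ron25] for VB $r$-groupoids with $r\le2$. We need arbitrary $r$, so we include a proof.

**Lemma 2.5.** *Let $V$ be a higher vector bundle and $g\in G_p$. If $S\subseteq\Delta^p$ is a vertex or a horn, then $\int_SV\to\int_{\Delta^p}V$ is a weak equivalence.*

*Proof.* Let $i$ be the first or last vertex, and let $h$ be the standard homotopy between the identity of $\Delta^p$ and the constant map at $i$. The spaces
$$V\big(\Delta^l\times\Delta^1,\;g\circ h\circ(u\times\mathrm{id})\big),\qquad u\in\Delta^p_l,$$
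form a simplicial vector bundle over $\Delta^p$. By (C2), restriction to the identity end maps it onto $g^*V$ with acyclic kernel. A splitting is a fiberwise linear homotopy
$$\tilde h:g^*V\times\Delta^1\to g^*V\tag{2.2}$$
which covers $h$ and joins the identity to a map $\rho:g^*V\to V^{g(i)}$. It preserves $V^{g(i)}$. Summing over the fibers proves the claim for $i$.

For any other vertex $i$, apply two-out-of-three to the inclusions
$$\{i\}\subseteq[i,p]\supseteq\{p\}\subseteq[0,p].$$
A horn is built from its apex by filling horns of lower dimension. Since $\int$ preserves pushouts and injections, the claim for horns follows by induction on $p$. ∎

**Proposition 2.6.** *Let $V$ have amplitude at most $r$. Then $V^{r*}$ is a higher vector bundle of amplitude at most $r$. The canonical map $\iota:V\to(V^{r*})^{r*}$ is a split injection with acyclic cokernel.*

*Proof.* The normalized linear cochains on $\int_{\Delta^p}V$ form a complex of vector bundles over $G_p$. By Lemma 2.5 it is exact in degree $r+1$. Thus $\operatorname{rk}\delta^r+\operatorname{rk}\delta^{r+1}$ is locally constant. Both ranks are lower semicontinuous, so both are locally constant, and $V^{r*}_p$ is a vector bundle.

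Horns in $V^{r*}$ are cocycles on $\int_{\Lambda^p_i}V$. The relative cochain complex of $(\Delta^p,\Lambda^p_i)$ is acyclic, so these cocycles extend. It vanishes in degrees at most $p-2$, so the extension is unique when $p>r$.

For $v\in V_p$ and $u:[r]\to[p]$, the $u$-component of $\iota(v)$ evaluates a cocycle on $u^*v$, placed in the summand indexed by $\mathrm{id}_{[r]}$. Over $x\in M$, this is the canonical map from $V^x$ to its double dual as a simplicial vector space. That map is a weak equivalence whenever the homotopy of $V^x$ vanishes above degree $r$, by the reflexivity theorem of [Ron25, §2.2]. By Lemma 2.3(2), it remains to prove that $\iota$ is injective.

Every nonzero simplex of $V$ has a nonzero image at level $r$ under some simplicial operator. So consider $v\in V_r|_g$ on which all cocycles vanish. Then $v$ is a boundary in $N\int_{\Delta^r}V$, and in particular a cycle. Its faces lie in distinct summands with nondegenerate indices, so $d_iv=0$ for all $i$.

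The element $\rho(v)\in V^{g(0)}_r$ is likewise a boundary with vanishing faces. Since $N_{r+1}V^{g(0)}=0$, it is zero. Hence the lift $\tilde h(v,\cdot)$ from (2.2) vanishes on the sides and on one end of $\Delta^r\times\Delta^1$. By (C2) and uniqueness of fillers at level $r+1$, it vanishes everywhere. Thus $v=0$. ∎

### 2.3 Sections as cocycles

For a cosimplicial $\mathcal O$-module $B$, put $\mathrm{Sec}(V;B)=\mathrm{Hom}_{\mathcal O}(\mathcal LV,B)$. For $B=\mathcal O$, these are the simplicial sections of $V$.

**Definition 2.7.** A **resolution** is a simplicial object $B_\bullet$ in cosimplicial $\mathcal O$-modules such that:

- each simplicial vector space $B^p_\bullet$ has zero homotopy groups;
- $H(\mathcal LW\otimes_{\mathcal O}B_\bullet)$ is constant for every higher vector bundle $W$.

**Example 2.8.** Let $R_q$ be one of the cosimplicial algebras
$$\mathbb R^{\Delta^q},\qquad K\Omega_q,\qquad \mathbb R^{\Delta^q}\otimes K\Omega_q,$$
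where $\mathbb R^{\Delta^q}$ denotes the functions on the simplices of $\Delta^q$. Then $\mathcal O\otimes R_\bullet$ is a resolution. The first condition holds because cochains and polynomial forms extend from the boundary of a simplex. The second follows from the Künneth formula.

For the first choice, $\mathrm{Sec}(V;\mathcal O\otimes R_\bullet)$ is the **space of sections**. Its $q$-simplices are the lifts $G\times\Delta^q\to V$.

**Theorem 2.9.** *Let $V$ have amplitude at most $r$. There are isomorphisms, natural in the resolution $B_\bullet$,*
$$\pi_j\mathrm{Sec}(V;B_\bullet)\cong H^{r-j}(\mathcal LV^{r*}\otimes_{\mathcal O}B_0).$$
*These groups vanish if $V$ is acyclic. A surjection of resolutions induces a Kan fibration on $\mathrm{Sec}(V;-)$.*

*Proof.* We first treat a dual $W^{r*}$, with $W$ of amplitude at most $r$. For a vector bundle $E\to G_l$, let $J_lE$ be the simplicial vector bundle with
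$$(J_lE)_p=\bigoplus_{u:[l]\to[p]}u^*E .$$
The module $\mathcal LJ_lE$ is freely generated by $\Gamma(E^*)$ at level $l$. Hence $\mathrm{Sec}(J_lE;B)=\Gamma(E)\otimes_{\mathcal O^l}B^l$.

By definition, $W^{r*}$ is the kernel of the map
$$J_rW_r^*\longrightarrow J_{r+1}W_{r+1}^*\oplus(J_{r-1}W_{r-1}^*)^{\oplus r}$$
given by the cocycle and normalization equations. This map has locally constant rank, so it dualizes to a presentation of $\mathcal LW^{r*}$. We obtain the universal property of the dual with coefficients:
$$\mathrm{Sec}(W^{r*};B)=Z^r(\mathcal LW\otimes_{\mathcal O}B).$$

The levels of $\mathcal LW$ are projective modules, and normalized cochains are a natural summand of all cochains. So Lemma 1.4 applies. It gives the fibration statement for $W^{r*}$, and
$$\pi_j\mathrm{Sec}(W^{r*};B_\bullet)\cong H^{r-j}(\mathcal LW\otimes_{\mathcal O}B_0).\tag{2.3}$$

Now take $W=V^{r*}$. By Proposition 2.6, $\mathrm{Sec}(V;-)$ is a natural summand of $\mathrm{Sec}(W^{r*};-)$. This proves the fibration statement for $V$.

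If $V$ is acyclic, all its simplicial fibers are contractible by Lemma 2.3, so $W$ is acyclic. Then (2.1) and (2.3) give the vanishing statement. In general the complement of $V$ in $W^{r*}$ is acyclic, so it contributes nothing to (2.3). ∎

Together with Proposition 2.6, this proves Theorem 1.

## 3 Shifted Poisson structures on higher Lie groupoids

From now on $G$ is a Lie $\infty$-groupoid of amplitude at most $n$, and $m\ge0$. We define the dg Lie algebras of $G$ and of $A$ by the same formula, and prove Morita invariance.

### 3.1 Simplicial multivector fields

Let $S^k_m$ denote the $k$-th symmetric power if $m$ is odd, and the $k$-th exterior power if $m$ is even. By Lemma 2.2, the bundle $V_k=S^k_mTG$ has amplitude at most $kn$. For a cosimplicial commutative algebra $R$, put
$$\mathfrak X_k(G;R)=\mathrm{Sec}(V_k;\mathcal O\otimes R).$$
Its elements are the cosimplicial $k$-linear operations on $\mathcal O\otimes R$ given at level $p$ by a $k$-vector field on $G_p$ with coefficients in $R^p$.

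For $\Pi$ of weight $k$ and $\Pi'$ of weight $l$, set
$$(\Pi\circ\Pi')(f_1,\dots,f_{k+l-1})=\sum_{\sigma}\operatorname{sgn}(\sigma)^{m+1}\,\Pi\big(\Pi'(f_{\sigma1},\dots,f_{\sigma l}),f_{\sigma(l+1)},\dots\big),$$
where $\sigma$ runs over the $(l,k-1)$-shuffles, and
$$[\Pi,\Pi']=\Pi\circ\Pi'-(-1)^{(m+1)(k-1)(l-1)}\,\Pi'\circ\Pi.\tag{3.1}$$
At each level this is the Schouten bracket, symmetric or skew according to $m$. It is built from compositions and permutations, so it preserves cosimplicial operations. Placing weight $k$ in degree $(k-1)(m+1)$ gives a graded Lie algebra.

Each $R_\bullet$ of Example 2.8 therefore gives a simplicial graded Lie algebra. Its normalized chains form a dg Lie algebra under the shuffle map, as in [Qui69]. Weight $k$ and chain degree $j$ have total degree
$$d=(k-1)(m+1)-j.\tag{3.2}$$

**Definition 3.1.** We set
$$\mathrm{Pol}(G,m)=\prod_{k\ge2}N\mathfrak X_k(G;\mathbb R^{\Delta^\bullet}),\qquad\mathrm{Pois}(G,m)=\mathrm{MC}(\mathrm{Pol}(G,m)).$$
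An **$m$-shifted Poisson structure** on $G$ is a vertex of $\mathrm{Pois}(G,m)$.

Concretely, it consists of a $k$-vector field $\pi_k^u$ on $G_p$ for each $k\ge2$ and each monotone map $u:[p]\to[(k-1)(m+1)-1]$. Each simplicial operator $\theta$ relates $\pi^u_k$ to $\pi_k^{u\theta}$. As normalized chains, these families satisfy
$$\partial\pi_k+\tfrac12\sum_{i+j=k+1}[\pi_i,\pi_j]=0 .$$

**Remark 3.2.** By Theorem 2.9, the inclusions
$$\mathbb R^{\Delta^\bullet}\to\mathbb R^{\Delta^\bullet}\otimes K\Omega_\bullet\leftarrow K\Omega_\bullet$$
induce quasi-isomorphisms of dg Lie algebras. We may thus replace $\mathbb R^{\Delta^\bullet}$ by $K\Omega_\bullet$.

**Example 3.3.** A simplicial Poisson manifold gives a 0-shifted Poisson structure with $\pi_k=0$ for $k\ge3$.

Let $G$ be the nerve of a Lie group $H$, and let $m=2$. Then $V_k$ is equivalent to the representation $S^k\mathfrak h$ placed in degree $k$, so $\pi_j\mathfrak X_k=H^{k-j}(H;S^k\mathfrak h)$. By (3.2), only $k=j=2$ contributes in degrees $d\le2$. Hence $\pi_0\mathrm{Pois}(G,2)=(S^2\mathfrak h)^H$, as for the algebraic classifying stack [Saf21].

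On the infinitesimal side, let
$$\mathcal P_k=\mathrm{Hom}_{\mathcal A}(S^k_m\Omega^1_{\mathcal A},\mathcal A)$$
be the complex of graded multiderivations of $\mathcal A$. Formula (3.1), with Koszul signs, defines the bracket of
$$\mathrm{Pol}(A,m)=\prod_{k\ge2}\mathcal P_k[-(k-1)(m+1)].$$
This is the usual algebra of functions on $T^*[m+1]A$ of fiber degree at least two, with its degree shifted by $m+1$. Its Maurer–Cartan space is $\mathrm{Pois}(A,m)$.

### 3.2 Morita invariance

*Proof of Theorem 2.* Let $f:G\to G'$ be a hypercover, and take $R_\bullet=\mathbb R^{\Delta^\bullet}$. Pushforward and pullback give maps
$$\mathfrak X_k(G;R_\bullet)\longrightarrow\mathrm{Sec}(V'_k;\mathcal O_G\otimes R_\bullet)\longleftarrow\mathfrak X_k(G';R_\bullet).$$

The map $TG\to f^*TG'$ is onto with acyclic kernel. By Lemma 2.3, $V_k$ is the sum of $f^*V_k'$ and an acyclic bundle. So the first map is a surjective weak equivalence by Theorem 2.9.

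For $W$ over $G'$, descent applies to $f^*W\to W$. Differentiation at the zero section makes linear cochains a natural summand of all smooth cochains. Hence $H(\mathcal LW)\cong H(\mathcal Lf^*W)$, and the second map is a weak equivalence by Theorem 2.9.

The fiber product consists of pairs of $f$-related multivector fields, so it is closed under (3.1). Both of its projections are weak equivalences. We conclude by Lemma 1.5. ∎

## 4 Differentiation and integration

In this chapter we compare linear cochains with their infinitesimal versions. Theorem 2.9 transfers the comparison to multivector fields, and we then make it compatible with brackets. We close with the case of Lie $n$-algebras.

### 4.1 The van Est map on linear cochains

**Lemma 4.1.** *Let $f:F_\bullet\to Y$ be a levelwise submersion from a simplicial manifold to a manifold, with $c$-acyclic fibers. Then $C^\infty(Y)\to\mathrm{Tot}\,\Omega^\bullet_{F/Y}$ is an isomorphism on cohomology in degrees at most $c$.*

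*Proof.* We work in the derived $\infty$-category of sheaves of real vector spaces. For a submersion, $f_q^{-1}$ differs from $f_q^!$ by an invertible twist [KS90, Prop. 3.3.2], so it has a left adjoint. Hence the functor $\mathcal F\mapsto R\Gamma(F_q,f_q^{-1}\mathcal F)$ is corepresentable. Taking the colimit over $q$, we get an object $\mathcal S$ with
$$R\mathrm{Hom}(\mathcal S,\mathcal F)=R\Gamma(F_\bullet,f^{-1}\mathcal F).$$

Taking $\mathcal F$ to be a skyscraper sheaf shows that the dual of the stalk $\mathcal S_y$ computes the cohomology of the fiber over $y$. So the homotopy fiber of $\mathcal S\to\mathbb R_Y$ has cohomology sheaves only in degrees at most $-c-1$. Now take $\mathcal F=C_Y^\infty$. The fiberwise forms are a fine resolution of $f_q^{-1}\mathcal F$, and the claim follows. ∎

**Proposition 4.2.** *Suppose the source fibers of $G$ are $c$-acyclic. Let $W$ be a higher vector bundle and $\mathcal E=\mathcal LW$. Then*
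$$H^i(\mathcal E)\longrightarrow H^i(\mathcal E\otimes_{\mathcal O}K\mathcal A)$$
*is bijective for $i\le c$ and injective for $i=c+1$.*

*Proof.* **Step 1: formal cochains.** Let $\mathcal I\subseteq\mathcal O$ be the ideal of $M$, and let $\hat{\mathcal E}$ be the $\mathcal I$-adic completion of $\mathcal E$. Put $U=\mathcal A^+/(\mathcal A^+)^2$, so that $\mathcal I/\mathcal I^2=KU$.

The map $\mathrm{ve}$ sends $\mathcal I^j$ into $K((\mathcal A^+)^j)$. On the associated graded, $\hat{\mathcal E}\to\mathcal E\otimes K\mathcal A$ becomes the shuffle map
$$\mathcal E|_M\otimes S^j(KU)\longrightarrow\mathcal E|_M\otimes K(S^jU),$$
which is a quasi-isomorphism. Both filtrations are complete. It therefore suffices to treat the map $\mathcal E\to\hat{\mathcal E}$.

**Step 2: décalage.** Put $\mathcal C^{p,q}=\mathcal E^{p+1+q}$, and let $\hat{\mathcal C}^{p,q}$ be its completion along $F_{p,q}$. This is the $\mathcal I$-adic completion for the $\mathcal O^q$-module structure given by the back face.

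For fixed $q$, doubling the first vertex of the back face is an extra degeneracy. It makes $\mathcal E^q\to\mathcal C^{\bullet,q}$ an $\mathcal O^q$-linear homotopy equivalence. Such an equivalence survives completion. Thus $\mathcal E\to\hat{\mathcal E}$ is identified in cohomology with $\mathrm{Tot}\,\mathcal C\to\mathrm{Tot}\,\hat{\mathcal C}$.

Symmetrically, $\mathcal E^p\to\mathcal C^{p,\bullet}$ is a quasi-isomorphism for fixed $p$. We will show that $\mathcal E^p\to\hat{\mathcal C}^{p,\bullet}$ is an isomorphism on cohomology in degrees at most $c$. The cone of the total map then has no cohomology in those degrees, which is the claim.

**Step 3: fiberwise forms.** Fix $p$, and put $Y=G_p$, $X_q=G_{p+1+q}$ and $F_q=F_{p,q}$. By (C1), the inclusion $\Delta^p\star\partial\Delta^q\subseteq\Delta^{p+1+q}$ is collapsible. So the front face maps $W_{p+1+\bullet}$ onto the pullback of $W_p$, with a kernel that is acyclic over $X$. By (2.1),
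$$\hat{\mathcal C}^{p,\bullet}\simeq\mathcal E^p\otimes_{C^\infty(Y)}\hat{\mathcal O}_X,$$
where hats denote completion along $F$.

The same observation for $W=TG$ shows that the vertical tangent bundle of $X\to Y$ is acyclic. By (2.1) again, the cosimplicial module $\hat\Omega^j_{X/Y}$ has no cohomology for $j\ge1$. We obtain $C^\infty(Y)$-linear quasi-isomorphisms
$$\hat{\mathcal O}_X\longleftarrow\mathrm{Tot}\,\hat\Omega^\bullet_{X/Y}\longrightarrow\mathrm{Tot}\,\Omega^\bullet_{F/Y}.$$
For the second one, choose a tubular neighborhood of $F_q\subseteq X_q$ over $Y$. On the kernel of restriction, the Lie derivative along its Euler field is invertible, and it is null-homotopic by Cartan's formula.

By Lemma 1.2 and descent, the fibers of $F\to Y$ are $c$-acyclic. Since $\mathcal E^p$ is projective, Lemma 4.1 finishes the proof. ∎

### 4.2 Differentiation of multivector fields

**Lemma 4.3.** *For a higher vector bundle $V$ there is a dg $\mathcal A$-module $\mathcal DV$ with the following properties.*

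1. *For every non-negatively graded dg module $\mathcal M$, the space $\mathrm{Sec}(V;K\mathcal M)$ is the space of $\mathcal A$-linear chain maps $\mathcal DV\to\mathcal M$.*
2. *The reduction of $\mathcal DV$ modulo $\mathcal A^+$ is the complex $\Gamma(N(V|_M)^*)$.*
3. *As a graded module, $\mathcal DV\cong\mathcal A\otimes_{C^\infty(M)}\Gamma(N(V|_M)^*)$.*

*Proof.* Apply Theorem 1.3 to the total space $V$, obtaining $\mathcal A_V$. Let $\mathcal DV\subseteq\mathcal A_V$ be the image of $N\mathcal LV$. It is a dg $\mathcal A$-submodule, because $\mathrm{ve}$ and $\mu$ are onto.

Given $s:\mathcal LV\to K\mathcal M$, take first jets along the zero section to get algebra maps
$$\mathcal O_V\to\mathcal O\oplus\mathcal LV\to K(\mathcal A\oplus\mathcal M),$$
where the second summands have square zero. The composite factors through $\mathcal A_V$, so $s$ factors uniquely through $K\mathcal DV$. This proves (1). Testing (1) on modules killed by $\mathcal A^+$ gives (2).

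Choose $C^\infty(M)$-linear lifts to $\mathcal DV$ of the modules $\Gamma(N_j(V|_M)^*)$, for $j\ge1$. The tangent complex of $V$ is an extension of the pullback of $N(TG|_M)$ by the pullback of $N(V|_M)$. By Theorem 1.3(2), these lifts therefore give
$$\mathcal A_V\cong C^\infty(V_0)\otimes\mathcal A\otimes S\big(\Gamma(N_{\ge1}(V|_M)^*)\big),$$
with tensor products over $C^\infty(M)$. The part homogeneous of degree one under scaling of $V$ is $\mathcal A\otimes\Gamma(N(V|_M)^*)$. It contains $\mathcal DV$ and is generated by elements of $\mathcal DV$. This proves (3). ∎

Put $B_q=K(\mathcal A\otimes\Omega_q)$. This is a resolution. The first condition is clear. For the second, filter by the degree in $\mathcal A$; this filtration is finite at each level. The graded pieces of $\mathcal LW\otimes B_q$ are $\mathcal LW|_M\otimes K(\mathcal A^i[-i]\otimes\Omega_q)$, and their cohomology is constant by the Eilenberg–Zilber theorem.

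The algebra map $\psi=\mu\circ(\mathrm{ve}\otimes1):\mathcal O\otimes K\Omega_\bullet\to B_\bullet$ is onto. By Theorem 2.9 it induces a fibration
$$a:\mathfrak X_k(G;K\Omega_\bullet)\longrightarrow\mathrm{Sec}(V_k;B_\bullet).$$

Next, the derivation $K(d)\circ\mathrm{ve}:\mathcal O\to K\Omega^1_{\mathcal A}$ depends at each level on a finite jet along $M$. By Taylor's formula it obeys the chain rule, so it factors through an $\mathcal O$-linear map $\mathcal LTG\to K\Omega^1_{\mathcal A}$. Taking powers and applying $\mu$, we get $\theta_k:\mathcal LV_k\to K(S_m^k\Omega^1_{\mathcal A})$. Precomposition with $\theta_k$ defines
$$b:Z^0(\mathcal P_k\otimes\Omega_\bullet)\longrightarrow\mathrm{Sec}(V_k;B_\bullet).$$

**Lemma 4.4.** *The map $b$ is a weak equivalence.*

*Proof.* By Lemma 4.3, $\theta_k$ corresponds to a map $\mathcal DV_k\to S^k_m\Omega^1_{\mathcal A}$. Both sides are finitely generated and projective as graded modules.

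Let $\mathcal T=\Gamma(N(TG|_M)^*)$, which is the reduction of $\Omega^1_{\mathcal A}$ modulo $\mathcal A^+$. The reduction of our map is the shuffle map $N(S^k_mK\mathcal T)\to S^k_m\mathcal T$, which is a homotopy equivalence. Hence
$$\mathcal P_k\longrightarrow\mathrm{Hom}_{\mathcal A}(\mathcal DV_k,\mathcal A)$$
is a quasi-isomorphism on the graded pieces of the filtration by degree in $\mathcal A$. That filtration is finite in each degree, so the map is a quasi-isomorphism. Applying $Z^0(-\otimes\Omega_\bullet)$ to it gives $b$, and Lemma 1.4 applies. ∎

*Proof of Theorem 3.* Let $\mathfrak R_k$ be the fiber product of $a$ and $b$.

An element $P\in Z^0(\mathcal P_k\otimes\Omega_q)$ is an $\Omega_q$-multilinear chain operation on $\mathcal A\otimes\Omega_q$. Through $\mu$ it defines a $K\Omega_q$-multilinear operation $KP$ on $B_q$. The assignment $P\mapsto KP$ respects compositions and permutations, because $K$ is lax symmetric monoidal. A pair $(\Pi,P)$ lies in $\mathfrak R_k$ exactly when
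$$\psi\circ\Pi=KP\circ\psi^{\otimes k}.$$
This condition is preserved by (3.1). Thus the $\mathfrak R_k$ form a simplicial graded Lie algebra.

Integration over simplices gives maps $N_jZ^0(\mathcal P_k\otimes\Omega_\bullet)\to\mathcal P_k^{-j}$. With Koszul signs they form a chain map, by Stokes' theorem. They also preserve brackets: the shuffles triangulate $\Delta^i\times\Delta^j$, so this is Fubini's theorem. We obtain morphisms of dg Lie algebras
$$\prod_{k\ge2}N\mathfrak X_k(G;K\Omega_\bullet)\longleftarrow\prod_{k\ge2}N\mathfrak R_k\longrightarrow\mathrm{Pol}(A,m).\tag{4.1}$$
The left one is a quasi-isomorphism, since it is the base change of the weak equivalence $b$ along the fibration $a$. By Remark 3.2 and Lemma 1.5, diagram (4.1) defines the map $\mathrm{Lie}$. No choices are involved.

Consider the right morphism in weight $k$ and chain degree $j\ge0$. On homology it is identified with $\pi_j(a)$. By Theorem 2.9, this is the map
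$$H^{kn-j}(\mathcal LW)\longrightarrow H^{kn-j}(\mathcal LW\otimes_{\mathcal O}K\mathcal A),\qquad W=V_k^{(kn)*}.$$
In terms of the total degree $d$ of (3.2),
$$kn-j=(2n-m)+(d-1)-(k-2)(m+1-n).$$

In case (a), this number is at most $2n-m$ for $d\le1$, and at most $2n-m+1$ for $d=2$. By Proposition 4.2, the map is bijective for $d\le1$ and injective for $d=2$. In case (b), it is bijective for all $j\geq 0$.

Since $m\ge0$, every degree $d\le1$ corresponds to some $j\ge0$. If $d=2$ corresponds to $j<0$, the source vanishes and injectivity is automatic. Lemma 1.5 now applies. ∎

**Remark 4.5.** Let $G$ be a source-simply connected Lie groupoid. By Theorem 3 and [ILX12], $\pi_0\mathrm{Pois}(G,1)$ is in bijection with the quasi-Poisson structures on $G$ up to twist. The theorem also integrates the 0-shifted Poisson structures on its Lie algebroid, when the source fibers have no second real cohomology.

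### 4.3 Lie $n$-algebras

To prove Corollary 4, we need an integration whose derivative and source fiber we control. We follow the Postnikov method of [Hen08, RW24].

**Proposition 4.6.** *Every finite-dimensional Lie $n$-algebra $\mathfrak g$ is isomorphic to the derivative of a Lie $\infty$-group of amplitude at most $n$ with acyclic source fiber.*

*Proof.* The algebra $\mathfrak g$ is isomorphic to the product of a minimal one and a contractible abelian one [Kon03]. The second factor is the derivative of a simplicial vector space, so we may assume that $\mathfrak g$ is minimal. Let $\mathcal A_j$ be the subalgebra of its Chevalley–Eilenberg algebra generated in degrees at most $j$. Then $\mathcal A_1$ defines a Lie algebra $\mathfrak h$. Let $H$ be its simply connected Lie group.

**The first stage.** By [RW24, Thm. 1.3(1)], the nerve of $H$ has an étale hypercover $U$ such that $U_0$ is a point and all components of all levels are contractible. Choose integral classes $x_i$ which freely generate $H^*(BH;\mathbb Q)$. Their degrees are even and at least 4. They are represented by locally constant normalized cocycles on $U$.

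Let $G^1\to U$ be the pullback of the path fibration along the resulting map $U\to\prod_iK(\mathbb Z,|x_i|)$. This Lie $\infty$-group is levelwise étale over the nerve of $H$, so it differentiates to $\mathcal A_1$. Its realization is the homotopy fiber of a rational equivalence between 3-connected spaces. It is thus 2-connected and rationally trivial.

Let $F$ be the source fiber of $G^1$. The realization of $F_{\bullet,\bullet}$ is contractible, by the extra degeneracy. By Lemma 1.2 and descent, every vertex gives an equivalence $|F_{p,\bullet}|\simeq G^1_p\times|F|$. So the map of simplicial spaces $|F_{p,\bullet}|\to G^1_p$ is homotopy cartesian, and [Seg74, Prop. 1.6] gives $|F|\simeq\Omega|G^1|$. Hence $F$ is acyclic.

**The higher stages.** Suppose $G^{j-1}$ has been constructed over $G^1$. By minimality, $\mathcal A_j$ is obtained from $\mathcal A_{j-1}$ by adjoining a generator $y$ of degree $j$ with values in a representation $E$ of $\mathfrak h$. Its covariant differential is a cocycle $\omega\in\mathcal A^{j+1}_{j-1}\otimes E$.

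Integrating $E$ to $H$ gives a bundle $W$ of amplitude zero, whose linear cochains are the $E$-valued cochains on $G^{j-1}$. By Proposition 4.2 and the surjectivity of $\mathrm{ve}$, we have $\omega=\mathrm{ve}(z)$ for a normalized cocycle $z$. Define
$$G^j_p=\{(g,e): g\in G^{j-1}_p,\ e\in N^j(\Delta^p;g^*E),\ \delta e=g^*z\}.$$

Simplices and horns are contractible, so $G^j\to G^{j-1}$ is a Kan fibration and a levelwise affine bundle modeled on $W^{j*}$. The source fiber of $G^j$ is also a levelwise affine bundle over that of $G^{j-1}$, so it is acyclic.

The tautological cochain $\beta(g,e)=e(\mathrm{id}_{[j]})$ satisfies $\delta\beta=z$. Thus $y\mapsto\mathrm{ve}(\beta)$ defines a dg algebra map from $\mathcal A_j$ to the algebra of $G^j$. It is an isomorphism on indecomposables, hence an isomorphism by Theorem 1.3. The required Lie $\infty$-group is $G^n$. ∎

Corollary 4 follows from Proposition 4.6 and Theorem 3(b).

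**Example 4.7.** Take $n=m=2$. By Corollary 4, every weak Lie 2-bialgebra integrates, with no restriction on its Jacobiator or co-Jacobiator. Theorem 3(a) shows that it integrates on any Lie 2-group with the given Lie 2-algebra and 2-acyclic source fiber. One cannot require a Lie 2-group in general, because the underlying Lie 2-algebra already has a period obstruction [Hen08].

**Example 4.8.** Let $G=B^n\mathbb T^2$ and $m=n$. The source fiber realizes to $K(\mathbb Z^2,n)$, so it is $(n-1)$-acyclic but not $n$-acyclic.

The algebra $\mathcal A$ is free on two generators $y_1,y_2$ of degree $n$, with zero differential. The bracket $\{y_1,y_2\}=y_2$ is an $n$-shifted Poisson structure whose leading class is nonzero.

On $G$, the bundle $V_2$ is constant, and its fiber has a single homotopy group, namely $\Lambda^2\mathbb R^2$ in degree $2n$. By Theorem 2.9, leading classes lie in
$$H^n(\mathcal O)\otimes\Lambda^2\mathbb R^2=\mathrm{Hom}(\mathbb T^2,\mathbb R)=0 .$$
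So this structure does not integrate to $G$, and the bound in Theorem 3(a) cannot be lowered for $m=n$.
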